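\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1. }}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\bf Sharp convergence rates in the Hele-Shaw asymptotics\\ for mechanical models of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cell density models of tumor growth with pressure $p\sim\varrho^{m-1}$ converge, as $m\to\infty$, to a free boundary problem of Hele-Shaw type. Perthame, Quir\'os and V\'azquez proved this by compactness. We determine the exact order of the error.

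For the purely mechanical model with integrable data, the pressure converges at rate $1/m$ in $L^1$, its gradient at rate $1/\sqrt m$ in $L^2$, and the density at rate $1/m$ in $H^{-1}$. For data of bounded variation, the $L^1$ error in the density is of order $1/m$ after integration in time, and of order $(\log m)/m$ uniformly in time. All these rates are optimal, including the logarithm. The main tool is a pointwise comparison with the Hele-Shaw flow driven by the same source.

The $L^1$ and gradient estimates extend to the system with nutrients, as long as uncompressed cells keep a positive growth rate. Without this condition the rate $1/m$ can fail.
\end{abstract}

\section{Motivation and previous work}

Mechanical descriptions of a growing tumor come in two forms. The first follows the density $\varrho$ of the cells, which move down the gradient of a pressure $p$ and stop dividing when $p$ reaches a homeostatic value $p_M>0$. Its simplest version \cite{BD} is
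\begin{equation}\label{model}
\partial_t\varrho-{\rm div}(\varrho\nabla p)=\varrho\,\Phi(p),\qquad p=P_m(\varrho):=\frac m{m-1}\varrho^{m-1},
\end{equation}
where $\Phi$ is smooth and
\begin{equation}\label{growth}
\Phi'<0\ \text{ on }[0,p_M],\qquad \Phi(p_M)=0.
\end{equation}
The second treats the tissue as incompressible. It leads to the Hele-Shaw problem
\begin{equation}\label{HS}
\partial_t\varrho_\infty=\Delta p_\infty+\varrho_\infty\Phi(p_\infty),\qquad p_\infty\in P_\infty(\varrho_\infty),\qquad \varrho_\infty(0)=\varrho^0,
\end{equation}
where $p\in P_\infty(\varrho)$ means that $0\le\varrho\le1$, $p\ge0$ and $p(1-\varrho)=0$.

Perthame, Quir\'os and V\'azquez \cite[Theorem 2.1]{PQV} proved that, for data of uniformly bounded variation, solutions of \eqref{model} converge in $L^1$ along a subsequence $m\to\infty$ to a solution of \eqref{HS}. They did the same for the system with a nutrient $c$,
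\begin{equation}\label{system}
\begin{cases}
\partial_t\varrho-{\rm div}(\varrho\nabla p)=\varrho\,\Phi(p,c),\qquad p=P_m(\varrho),\\
\partial_tc-\Delta c=-\varrho\,\Psi(p,c),\qquad c\to c_B>0\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}
Their argument gives no error bound. Our purpose is to supply the optimal one.

The qualitative theory has since been developed considerably. The velocity of the free boundary was identified in \cite{KP,MPQ}, the complementarity relation for \eqref{system} was proved in \cite{DP}, sign-changing sources were treated in \cite{GKM}, and convergence of the free boundaries was shown in \cite{TZ}.

Rates are known for related equations. For the porous medium equation with drift, the rate $m^{-1/24}$ in the Wasserstein distance \cite{AKY} was improved to $m^{-1/2}$ in \cite{DMS}; see also \cite{CGS}. The result closest to ours is due to David, D\c{e}biec and Perthame \cite{DDP}. With a drift and a prescribed growth rate $g(x,t)$, they obtain for the density the rate $m^{-1/2}$ in $\dot H^{-1}$. Interpolation with $BV$ bounds then gives $m^{-1/4}$ in $L^q$, $1\le q\le4/3$. For stationary states in a confining potential, the rate $1/m$ is known in $L^1$ \cite{DMS}, and Pinheiro and Santambrogio \cite{PS} have shown that it is the sharp one in Wasserstein distances. We know of no earlier rate for \eqref{model} or \eqref{system}, of none for the time-dependent pressure, and of no sharp rate for any of these evolution problems. Drifts are not covered by the present work.

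Our proof goes through an intermediate Hele-Shaw flow, whose source is taken from the solution with finite $m$. Integration in time turns this flow into an obstacle problem, a device that goes back to \cite{EJ} and was adapted to \eqref{HS}, with an exponential weight, in \cite{MPQ}. The new observation concerns the difference $z$ between the two time-integrated pressures: a multiple of $(mz)^{2/m}$ is a lower barrier for the density. This gives the pointwise bound of Lemma~\ref{key}, on which all our upper bounds rest.

\medskip
\noindent\textit{Organization of the paper. } Section~\ref{sec:mech} deals with \eqref{model}. It uses a stability result for the Hele-Shaw problem with a given source, whose proof is deferred to Section~\ref{sec:stab}. Nutrients are added in Section~\ref{sec:nut}. The Appendix contains the examples that show optimality.

\medskip
\noindent\textit{Some notations. } We fix $T>0$ and write $Q_T=\R^N\times(0,T)$ and $Q'=\R^N\times(1/m,T)$. We always assume $m\ge6$ and $m>1/T$. The norm of $L^q(\R^N)$ is $\|\cdot\|_q$. Constants $C$ and $c_0>0$ do not depend on $m$. We often use
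\begin{equation}\label{elem}
s^k(1-s)\le s/k\qquad\text{for }0\le s\le1,\ k\ge1 .
\end{equation}

\section{Purely mechanical model}\label{sec:mech}

Let $\varrho_m$ be the bounded weak solution of \eqref{model} with initial datum $\varrho_m^0$, and let $p_m=P_m(\varrho_m)$. We assume \eqref{growth} and
\begin{equation}\label{data}
\varrho_m^0\ge0,\qquad P_m(\varrho_m^0)\le p_M,\qquad 0\le\varrho^0\le1,\qquad \|\varrho_m^0\|_1,\ \|\varrho^0\|_1\le M,
\end{equation}
and we put $\e_m=\|\varrho^0_m-\varrho^0\|_1$. A solution of \eqref{HS} is a pair in $L^1\cap L^\infty(Q_T)$, with $p_\infty\le p_M$, that satisfies the equation and the initial condition in the sense of distributions.

\subsection{Main results}

\noindent\textsc{Integrable data. } The first estimates require neither regularity nor compact support.

\begin{theorem}\label{th:p}
Problem \eqref{HS} has a unique solution, and there is $C=C(N,\Phi,M,T)$ such that
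\begin{gather}
\|p_m-p_\infty\|_{L^1(Q_T)}+\|\nabla p_m-\nabla p_\infty\|^2_{L^2(Q_T)}\le C\Big(\e_m+\frac1m\Big),\label{ratep}\\
\sup_{0\le t\le T}\|\varrho_m(t)-\varrho_\infty(t)\|_{H^{-1}(\R^N)}\le C\Big(\|\varrho_m^0-\varrho^0\|_2+\frac1m\Big).\label{rateH}
\end{gather}
\end{theorem}

Since the pressures are bounded, \eqref{ratep} also bounds $\|p_m-p_\infty\|^q_{L^q(Q_T)}$ for $1\le q<\infty$. The natural choice $\varrho_m^0=\min\{\varrho^0,P_m^{-1}(p_M)\}$ satisfies $|\varrho_m^0-\varrho^0|\le C\varrho^0/m$. For it, both right-hand sides are $O(1/m)$.

\step{Strong convergence of the density} Here the regularity of $\varrho^0$ enters, but only through a logarithm. Let $\omega(r)=\sup_{|y|\le r}\|\varrho^0(\cdot+y)-\varrho^0\|_1$.

\begin{theorem}\label{th:rho}
For every $0<r\le1/2$,
\begin{equation}\label{ratemod}
\sup_{0\le t\le T}\|\varrho_m(t)-\varrho_\infty(t)\|_1\le C\Big(\e_m+\omega(r)+\frac{|\log r|}m\Big).
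\end{equation}
If $\varrho^0\in BV(\R^N)$, or more generally if $\omega(r)\le M'r^\beta$ for some $\beta\in(0,1]$, then
\begin{gather}
\sup_{0\le t\le T}\|\varrho_m(t)-\varrho_\infty(t)\|_1\le C\Big(\e_m+\frac{\log m}m\Big),\label{ratesup}\\
\|\varrho_m-\varrho_\infty\|_{L^1(Q_T)}\le C\Big(\e_m+\frac1m\Big),\label{rateint}
\end{gather}
where $C$ now depends also on $M'$ and $\beta$.
\end{theorem}

All these estimates apply under the hypotheses of \cite[Theorem 2.1]{PQV}. Taking $r=e^{-\sqrt m}$ in \eqref{ratemod} shows, moreover, that $\varrho_m\to\varrho_\infty$ in $C([0,T];L^1)$ whenever $\e_m\to0$.

\step{Optimality} None of the five rates can be improved, whichever way the data $\varrho_m^0$ are prepared.

\begin{theorem}\label{th:opt}
Let $N\ge1$ and let $\Phi$ satisfy \eqref{growth}.

{\rm(i)} If $p_\infty\not\equiv0$ in $Q_T$ and $\e_m\to0$, then for large $m$
$$
\|\varrho_m-\varrho_\infty\|_{L^1(Q_T)}\ge\frac{c_0}m,\qquad \sup_{0\le t\le T}\|\varrho_m(t)-\varrho_\infty(t)\|_{H^{-1}}\ge\frac{c_0}m .
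$$

{\rm(ii)} Given $t_*\in(0,T)$, there is a Lipschitz, compactly supported $\varrho^0$ such that, for any $\varrho_m^0$ satisfying \eqref{data}, any $1\le q<\infty$ and all large $m$,
\begin{gather*}
\|p_m-p_\infty\|_{L^q(Q_T)}\ge c_0m^{-1/q},\qquad\|\nabla p_m-\nabla p_\infty\|_{L^2(Q_T)}\ge c_0m^{-1/2},\\
\|\varrho_m(t_*)-\varrho_\infty(t_*)\|_1\ge c_0\frac{\log m}m .
\end{gather*}
\end{theorem}

We prove Theorems~\ref{th:p} and~\ref{th:rho} in the remainder of this section, and Theorem~\ref{th:opt} in the Appendix.

\subsection{The Hele-Shaw flow with the same source}

\noindent\textsc{Known facts for finite $m$. } We take the following from \cite[Section 2.2]{PQV} and the standard theory in \cite{V}. One has $0\le p_m\le p_M$ and
\begin{equation}\label{reg}
\varrho_m\in C([0,T];L^1),\quad \varrho_m^m\in L^2(0,T;H^1),\quad \partial_t\varrho_m\in L^1(\R^N\times(\tau,T))\ \text{ for }\tau>0 .
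\end{equation}
The $L^1$ distance between two solutions grows at most by the factor $e^{\Phi(0)t}$. Finally, with $r_\Phi=\min_{[0,p_M]}(\Phi-p\Phi')>0$, one has the estimate of Aronson--B\'enilan type
\begin{equation}\label{AB}
\partial_t\varrho_m\ge-k_m(t)\varrho_m,\qquad k_m(t)=\frac{r_\Phi}{e^{(m-1)r_\Phi t}-1}.
\end{equation}
None of these facts needs a $BV$ bound on the data. Note that $\int_{1/m}^\infty k_m\le C/m$.

\step{The problem with a given source} For constants $L,\gamma>0$ we write
$$
A=L-\Delta,\qquad a(f,g)=\int(\nabla f\cdot\nabla g+Lfg),\qquad I_tf=\int_0^te^{\gamma(t-s)}f(s)\,ds .
$$
The operator $A^{-1}$ preserves positivity and has norm at most $1/L$ on every $L^q$.

\begin{proposition}\label{prop}
Let $\varrho^0\in L^1$, $0\le\varrho^0\le1$, and $0\le R\in L^1\cap L^\infty(Q_T)$. The problem
\begin{equation}\label{given}
\partial_t\varrho+Ap=\gamma\varrho+R,\qquad p\in P_\infty(\varrho),\qquad\varrho(0)=\varrho^0
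\end{equation}
has a unique distributional solution $(\varrho,p)=S(\varrho^0,R)$ in $L^1\cap L^\infty(Q_T)$.

{\rm(i)} The density belongs to $C([0,T];L^1)$ and is nondecreasing in time. The pressure belongs to $L^2(0,T;H^1)$, and $p\le A^{-1}(\gamma\varrho+R)$. Let
$$
V(t)=\{\zeta\in H^1(\R^N):\ \zeta=0\text{ a.e. on }\{\varrho(t)<1\}\}.
$$
For a.e.\ $t$ we have $p(t)\in V(t)$ and
\begin{equation}\label{ell}
a(p(t),\zeta)=\int(\gamma+R(t))\zeta\qquad\text{for all }\zeta\in V(t).
\end{equation}

{\rm(ii)} Given two solutions, put $D(t)=e^{\gamma t}|\varrho_1^0-\varrho_2^0|+I_t|R_1-R_2|$. Then
\begin{gather}
\|\varrho_1(t)-\varrho_2(t)\|_1+L\big\|I_t|p_1-p_2|\big\|_1\le\|D(t)\|_1,\label{s1}\\
L\big\|I_t|p_1-p_2|\big\|_2\le\|D(t)\|_2,\qquad\|\varrho_1(t)-\varrho_2(t)\|_{H^{-1}}\le C\|D(t)\|_2,\label{s2}\\
\|\nabla p_1-\nabla p_2\|^2_{L^2(Q_T)}\le C\|D(T)\|_1,\label{s3}
\end{gather}
where $C$ depends only on $L$, $\gamma$ and $\sup R_i$.
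\end{proposition}

\step{The limit problem} We choose
$$
\gamma=\Phi(0),\qquad\alpha=\min_{[0,p_M]}|\Phi'|,\qquad L=2\max_{[0,p_M]}|\Phi'|,\qquad G(p)=\Phi(p)-\gamma+Lp .
$$
Then $G(0)=0$ and $L/2\le G'\le L-\alpha$. If $p\in P_\infty(\varrho)$, then $\varrho\Phi(p)=\gamma\varrho+G(p)-Lp$. So \eqref{HS} says that $(\varrho_\infty,p_\infty)=S(\varrho^0,G(p_\infty))$.

Consider the map sending $p$ to the pressure of $S(\varrho^0,G(p))$. It preserves the set $\{p\in L^1(Q_T):0\le p\le p_M\}$, because $\gamma+G(p_M)=Lp_M$. By \eqref{s1} it is a contraction of ratio $1-\alpha/L$ for the norm $\|I_T|p|\|_1$. Hence \eqref{HS} has a unique solution. By \eqref{s1} again, two solutions of \eqref{HS} satisfy
\begin{equation}\label{contr}
\|\varrho_1(t)-\varrho_2(t)\|_1\le e^{\gamma t}\|\varrho_1^0-\varrho_2^0\|_1 .
\end{equation}

\step{The comparison flow} We first rescale the density so that it stays below $1$. Put
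\begin{equation}\label{resc}
\kappa=2p_M,\qquad n=\kappa^{-1/(m-1)}\varrho_m,\qquad u=\kappa n^m=\tfrac{m-1}m\,np_m .
\end{equation}
The bound $p_m\le p_M$ gives $n^{m-1}\le1/2$. Together with \eqref{elem}, this yields
\begin{equation}\label{small}
1-n\ge\frac1{2m},\qquad|\varrho_m-n|+|p_m-u|+p_m(1-n)\le\frac Cm\,n .
\end{equation}
The equation becomes
\begin{equation}\label{eqn}
\partial_tn+Au=\gamma n+R_m,\qquad\text{with}\quad0\le R_m\le Cn,\quad\|n(t)\|_1\le C,
\end{equation}
where $R_m=n\big(G(p_m)-Lp_m/m\big)$. We define
$$
(\hat n,\hat p)=S(n(0),R_m),\qquad z(t)=I_t(u-\hat p).
$$
From now on $V(t)$ refers to $\hat n$. The functions $\hat n(t)$, $\hat p(t)$ and $z(t)$ are bounded in $L^1\cap L^\infty$, uniformly in $m$ and $t$. Subtracting the equations for $n$ and $\hat n$, we get
\begin{equation}\label{eqz}
Az=\hat n-n,\qquad\partial_tz=\gamma z+u-\hat p .
\end{equation}
The four lemmas below use only \eqref{reg} and \eqref{resc}--\eqref{eqz}. They will therefore apply to the system as well.

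\subsection{A pointwise estimate}

The following comparison principle is proved by testing with $(\zeta-Z)_+\in V(t)$. If $\zeta\in V(t)$ and $0\le Z\in H^1$, then
\begin{equation}\label{cp}
a(\zeta,\psi)\le a(Z,\psi)\ \text{ for all }0\le\psi\in V(t)\quad\Longrightarrow\quad\zeta\le Z .
\end{equation}

\begin{lemma}\label{key}
Almost everywhere in $Q_T$,
$$
0\le z\le\frac{12\kappa}{\gamma m}\,n^{m/2},\qquad\hat p\le Cn^{m/2}.
$$
\end{lemma}

\pf \emph{Sign of $z$.} Where $z(t)<0$ we have $I_t\hat p>0$. Since $\hat n$ is nondecreasing, $\hat n(t)=1$ there, and so $Az(t)\ge0$. Testing with $z(t)_-$ gives $z\ge0$.

\emph{The barrier.} Let $\theta=\gamma/(12\kappa)$ and $\delta>0$, and define
$$
y=\theta m\,(z-\delta e^{\gamma t})_+,\qquad\nu=y^{2/m},\qquad v=\kappa y^2=\kappa\nu^m .
$$
These functions are bounded and vanish for small $t$. At each time they vanish outside a set of measure at most $C/\delta$. Since $z\in L^\infty(0,T;H^2)$, we also have $\Delta v\in L^\infty(0,T;L^1)$.

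On the set $\Sigma=\{\nu>n\}=\{v>u\}$ we have $y>0$, and \eqref{eqz} gives
$$
\partial_ty\le\gamma y+\theta mu\le\gamma y+\theta\kappa my^2,\qquad
Av\le2\theta\kappa m\,y\,Az\le2\theta\kappa m\,y\,(1-n).
$$
For the bound on $Av$ we used $y\le\theta mz$ and dropped the term $-2\kappa|\nabla y|^2$. Therefore
$$
\partial_t\nu+Av\le\frac{2\gamma}m\,\nu+2\theta\kappa\,\nu^{1+m/2}+2\theta\kappa m\,\nu^{m/2}(1-n)\qquad\text{on }\Sigma .
$$
The right-hand side is a locally Lipschitz function of $\nu$. By \eqref{elem}, its value at $\nu=n$ is at most $(2\gamma/m+6\theta\kappa)n\le\gamma n$. Subtracting \eqref{eqn}, we find a constant $\Lambda$, which may depend on $m$, such that
\begin{equation}\label{barrier}
\partial_t(\nu-n)\le\Lambda(\nu-n)-A(v-u)\qquad\text{on }\Sigma .
\end{equation}

For a.e.\ $x$, the function $t\mapsto(\nu-n)_+$ is continuous, vanishes for small $t$, and is locally absolutely continuous where it is positive. The right-hand side of \eqref{barrier} is integrable on $\Sigma$. We may thus integrate \eqref{barrier} in time and then in space. Kato's inequality gives $\int_{\{f>0\}}Af\ge0$ whenever $f,\Delta f\in L^1$, so that
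$$
\int(\nu-n)_+(t)\le\Lambda\int_0^t\!\!\int(\nu-n)_+ .
$$
Hence $\nu\le n$, that is, $y\le n^{m/2}$. Letting $\delta\to0$ gives the bound on $z$.

\emph{The pressure.} On $\{\hat n(t)=1\}$ we have $Az=1-n\ge1/(2m)$, whereas $\gamma+R_m\le C$. By \eqref{ell} and \eqref{cp}, $\hat p\le2Cmz$. \qed

A first consequence is $a(z,z)=\int z(\hat n-n)\le\int z(1-n)\le Cm^{-2}$. In other words,
\begin{equation}\label{Hhat}
\sup_{0\le t\le T}\|n(t)-\hat n(t)\|_{H^{-1}}\le C/m .
\end{equation}

\subsection{Estimates for the pressure and its gradient}

We need a form of Kato's inequality on the saturated set.

\begin{lemma}\label{kato}
Let $t$ be a time at which $\hat p(t)\in V(t)\cap L^\infty$. Let $0\le w\in H^1$, and let $f$ be integrable on $\{\hat n(t)=1\}$. Assume that $a(\hat p(t)-w,\zeta)=\int f\zeta$ for all bounded $\zeta\in V(t)$. Then $\phi=(\hat p(t)-w)_+$ belongs to $V(t)$, and
$$
a(\phi,\zeta)\le\int_{\{\phi>0\}}f\zeta\qquad\text{for all bounded }0\le\zeta\in V(t).
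$$
\end{lemma}

\pf We have $0\le\phi\le\hat p(t)$, so $\phi\in V(t)$. Use the test function $\zeta\min\{\phi/\delta,1\}$, drop the nonnegative term $\delta^{-1}\int_{\{\phi<\delta\}}\zeta|\nabla\phi|^2$, and let $\delta\to0$. \qed

By \eqref{ell} and \eqref{eqn}, the lemma applies for a.e.\ $t$ with
\begin{equation}\label{phif}
w=u(t),\qquad\phi=(\hat p-u)_+,\qquad f=\partial_tn+\gamma(1-n).
\end{equation}

\begin{lemma}\label{press}
Assume that
\begin{equation}\label{H}
\iint_{Q'}\hat p\,\partial_tn\le\frac Cm,\qquad\iint_{Q'}u\,|\partial_tn|\le\frac Cm .
\end{equation}
Then $\|p_m-\hat p\|_{L^1(Q_T)}+\|\nabla p_m-\nabla\hat p\|^2_{L^2(Q_T)}\le C/m$.
\end{lemma}

\pf \emph{$L^1$ bound.} We use \eqref{ell}, and then Lemma~\ref{kato} with \eqref{phif} and $\zeta=\hat p$:
$$
\gamma\int\phi\le a(\phi,\hat p)\le\int_{\{\hat p>u\}}\hat pf\le\int\big(\hat p\,\partial_tn+u|\partial_tn|+\gamma\hat p(1-n)\big).
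$$
Lemma~\ref{key} and \eqref{elem} give $\hat p(1-n)\le Cn/m$. Hence $\iint_{Q'}\phi\le C/m$. The strip $t<1/m$ contributes at most $C/m$ as well. Now
\begin{equation}\label{split}
I_T|u-\hat p|=z(T)+2I_T\phi,\qquad z(T)\le Cn(T)/m,
\end{equation}
and \eqref{small} allows us to replace $u$ by $p_m$.

\emph{Gradient bound.} Testing \eqref{eqn} with $u$ gives
$$
\int_0^{1/m}a(u,u)\le\frac\kappa{m+1}\int n(0)^{m+1}+\frac Cm\le\frac Cm .
$$
The same bound holds for $\hat p$, by \eqref{ell}. For $t>1/m$ we test \eqref{eqn} with $u-2\hat p$ and \eqref{ell} with $\hat p$. The sum is
$$
a(u-\hat p,u-\hat p)=\int\big((\gamma n+R_m)(u-\hat p)+\gamma\hat p(1-n)+2\hat p\,\partial_tn-u\,\partial_tn\big).
$$
The time integral of each term is at most $C/m$.

It remains to replace $u$ by $p_m$. Let $g(s)=\kappa m\int_0^s(1-r)^2r^{m-3}dr$. Then $0\le g\le Cm^{-2}$ on $[0,1]$, and $\nabla u\cdot\nabla g(n)=|\nabla(p_m-u)|^2$. We test \eqref{eqn} with $(g(n)-g(\delta))_+$, which is a Lipschitz function of $u$, and let $\delta\to0$. This gives
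$$
\iint_{Q_T}|\nabla(p_m-u)|^2\le\frac C{m^2}\Big(\|n(0)\|_1+\iint_{Q_T}(\gamma n+R_m)\Big)\le\frac C{m^2}.
$$
\qed

\noindent\emph{Proof of Theorem~\ref{th:p}. } Let
$$
\Theta(x)=\int_{1/m}^Tn^{m/6}\big(|\partial_tn|+1-n\big)\,dt .
$$
Since $|\partial_tn|\le\partial_tn+2k_mn$ by \eqref{AB}, we have
$$
\Theta\le\frac6m\,n(T)+\int_{1/m}^T\Big(2k_m(t)+\frac6m\Big)n(t)\,dt .
$$
Thus $\|\Theta\|_1+\|\Theta\|_2\le C/m$. As $\hat p$ and $u$ are bounded by $Cn^{m/6}$, condition \eqref{H} holds and Lemma~\ref{press} applies.

\emph{An $L^2$ bound.} Let $0\le h\in L^1\cap L^\infty(\R^N)$. Let $\zeta\in V(t)$ solve $a(\zeta,\psi)=\int h\psi$ for all $\psi\in V(t)$. By \eqref{cp}, $0\le\zeta\le A^{-1}h$. For every $\lambda>0$ we have $h\le\lambda^{-2}+\lambda h^{3/2}$, so \eqref{ell} and \eqref{cp} also give
$$
\zeta\le\lambda^{-2}\hat p/\gamma+\lambda A^{-1}h^{3/2}.
$$
We minimize over rational $\lambda$ and use Lemma~\ref{key}:
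$$
\zeta\le C\hat p^{1/3}H\le Cn^{m/6}H,\qquad\text{where }H=(A^{-1}h^{3/2})^{2/3},\quad\|H\|_2\le C\|h\|_2 .
$$
With the notation \eqref{phif}, Lemma~\ref{kato} gives $\int h\phi=a(\phi,\zeta)\le\int|f|\zeta$. Hence
$$
\iint_{Q'}h\phi\le C\int H\Theta\le C\|h\|_2/m .
$$
By duality, and since $\|\phi(t)\|_2\le C$ for $t<1/m$, we get $\|I_T\phi\|_2\le C/m$. In view of \eqref{split}, \eqref{small} and Lemma~\ref{press},
\begin{equation}\label{mixed}
\big\|I_T|p_m-\hat p|\big\|_q\le C/m\qquad\text{for }q=1,2 .
\end{equation}

\emph{Conclusion.} We apply Proposition~\ref{prop}(ii) to $(\hat n,\hat p)$ and $(\varrho_\infty,p_\infty)$. By \eqref{small},
$$
|R_m-G(p_\infty)|\le(L-\alpha)|p_m-p_\infty|+Cn/m .
$$
For $q=1,2$, put $X_q=\|I_T|p_m-p_\infty|\|_q$ and $d_q=\|\varrho_m^0-\varrho^0\|_q+1/m$. Then \eqref{s1}, \eqref{s2} and \eqref{mixed} give
$$
LX_q\le C/m+\|D(T)\|_q,\qquad\|D(T)\|_q\le Cd_q+(L-\alpha)X_q .
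$$
Since $\alpha>0$, we obtain $X_q+\|D(T)\|_q\le Cd_q$. Estimate \eqref{ratep} now follows from \eqref{s3} and Lemma~\ref{press}. Since $D(t)\le D(T)$, estimate \eqref{rateH} follows from \eqref{s2}, \eqref{Hhat} and \eqref{small}. \qed

We record that \eqref{s1} also gives
\begin{equation}\label{L1hat}
\sup_{0\le t\le T}\|\hat n(t)-\varrho_\infty(t)\|_1\le C(\e_m+1/m).
\end{equation}

\subsection{Estimates for the density}

Let $\omega_m(r)$ be the supremum, over $0\le t\le T$ and $|y|\le r$, of
$$
\|n(\cdot+y,t)-n(t)\|_1+\|\hat n(\cdot+y,t)-\hat n(t)\|_1 .
$$

\begin{lemma}\label{dens}
{\rm(i)} For $0<r\le1/2$ we have $\sup_t\|n(t)-\hat n(t)\|_1\le C(\omega_m(r)+|\log r|/m)$.

{\rm(ii)} If $\omega_m(r)\le\eta+Cr^\beta$ for all $r>0$, then $\|n-\hat n\|_{L^1(Q_T)}\le C(\eta+1/m)$.
\end{lemma}

\pf The operator $K_r=(1-r^2\Delta)^{-1}$ is a convolution at scale $r$ with a probability density of finite first moment. Since $\omega_m$ is subadditive,
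$$
\|K_rn(t)-n(t)\|_1+\|K_r\hat n(t)-\hat n(t)\|_1\le C\omega_m(r).
$$
Moreover,
\begin{equation}\label{Kr}
K_rAf=LK_rf+r^{-2}(f-K_rf)\le r^{-2}f\qquad\text{if }f\ge0\text{ and }Lr^2\le1 .
\end{equation}

(i) As $\omega_m$ is nondecreasing, it is enough to treat the case $Lr^2\le1$. Let $E=\{n^m>r^8\}$. Outside $E$, Lemma~\ref{key} and \eqref{Kr} give
$$
K_r(\hat n-n)\le z/r^2\le Cn^{m/4}/m\le Cn/m .
$$
On $E$ we use $\hat n-n\le\hat n(1-n)$. Since $\int(\hat n-n)=L\int z\ge0$, at each time
\begin{equation}\label{basic}
\|\hat n-n\|_1\le2\int(\hat n-n)_+\le C\omega_m(r)+\frac Cm+2\int_E\hat n(1-n).
\end{equation}
On $E$ we have $1-n\le\log(1/n)\le\delta:=8|\log r|/m$. This proves (i).

(ii) We may assume that $m$ is large. Take $r=m^{-1/\beta}$, and put
$$
E_\lambda=\{r^8<n^m<\lambda\},\qquad\mu(\lambda)=\iint_{E_\lambda}\hat n .
$$
Then
\begin{equation}\label{layer}
\iint_E\hat n(1-n)\le\frac1m\iint_E\hat n\log(n^{-m})=\frac1m\int_{r^8}^1\mu(\lambda)\frac{d\lambda}\lambda .
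\end{equation}
By Lemma~\ref{key}, $\hat p\le\gamma\ell^2/4$ on $E_\lambda$, where $\ell=C\lambda^{1/4}$. Let $s=(\eta+\delta+\ell^\beta)^{1/2}$. We claim that $\mu(\lambda)\le Cs$. Since $\mu\le C$, we may assume that $s\le1/2$ and $L\ell^2\le1$.

The function $\sigma=K_\ell\hat n$ takes values in $[0,1]$, and it is Lipschitz and nondecreasing in time. By \eqref{Kr},
$$
\partial_t\sigma=K_\ell(\gamma\hat n+R_m)-K_\ell A\hat p\ge\gamma\sigma-\hat p/\ell^2 .
$$
Thus $\partial_t\sigma\ge\gamma/4$ on $E_\lambda\cap\{\sigma\ge1-s\}$. A given point $x$ therefore spends a time at most $4s/\gamma$ in this set. It enters the set only if $\sigma(x,T)\ge1/2$, and such points have measure at most $2\|\hat n(T)\|_1$. So this part of $E_\lambda$ has measure at most $Cs$.

On the rest of $E_\lambda$ we have $n-\sigma\ge s-\delta\ge s/2$. By (i),
$$
\|n(t)-\sigma(t)\|_1\le C\big(\omega_m(r)+\delta+\omega_m(\ell)\big)\le Cs^2 .
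$$
By Chebyshev's inequality, this part also has measure at most $Cs$. The claim follows.

We have shown that $\mu(\lambda)\le C(\lambda^{\beta/8}+\sqrt\eta+\sqrt\delta)$. Hence \eqref{layer} is bounded by
$$
\frac Cm\Big(1+(\sqrt\eta+\sqrt\delta)\log m\Big)\le C\Big(\eta+\frac1m\Big).
$$
Integrating \eqref{basic} in time completes the proof. \qed

\noindent\emph{Proof of Theorem~\ref{th:rho}. } We have $\omega_m(r)\le C(\e_m+1/m+\omega(r))$. For $n$, this follows from the $L^1$ stability of \eqref{model} and the bound $\|\varrho_m^0(\cdot+y)-\varrho_m^0\|_1\le2\e_m+\omega(|y|)$. For $\hat n$, it follows from \eqref{L1hat} and \eqref{contr}. Lemma~\ref{dens}, \eqref{L1hat} and \eqref{small} now give \eqref{ratemod} and \eqref{rateint}. The choice $r=m^{-1/\beta}$ gives \eqref{ratesup}. \qed

\section{Stability for the limit problem with a given source}\label{sec:stab}

Here we prove Proposition~\ref{prop}. Contraction estimates in $L^1$ for related problems are in \cite{I,JKT}, and a variational description of the pressure is in \cite{GKM}. The form needed here follows directly from the obstacle problem.

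\step{The obstacle problem} Let $0\le f\in L^1\cap L^\infty(\R^N)$. By \cite{BS}, applied to the Heaviside graph, there is a unique pair $(\varrho,w)=\mathcal O(f)$ of integrable functions such that
$$
\varrho+Aw=f,\qquad w\in P_\infty(\varrho),
$$
and both $\varrho$ and $w$ are nondecreasing in $f$. Clearly $w\in H^2\cap L^\infty$ and $\int\varrho+L\int w=\int f$. Since $Aw=0$ a.e.\ on $\{w=0\}$, we also have $\varrho\ge\min\{f,1\}$.

\step{Existence} Put $f(t)=e^{\gamma t}\varrho^0+I_tR$ and $(\varrho(t),w(t))=\mathcal O(f(t))$. For $s<t$, let
$$
g=\varrho(s)+\int_s^te^{\gamma(t-\tau)}\big(\gamma\varrho(s)+R(\tau)\big)d\tau,\qquad(\varrho',W_{s,t})=\mathcal O(g).
$$
Then $\varrho'\ge\min\{g,1\}\ge\varrho(s)$, so $\varrho'=1$ where $w(s)>0$. It follows that the pair $(\varrho',W_{s,t}+e^{\gamma(t-s)}w(s))$ solves the obstacle problem with datum $f(t)$. By uniqueness,
\begin{equation}\label{semi}
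(\varrho(t),W_{s,t})=\mathcal O(g),\qquad W_{s,t}=w(t)-e^{\gamma(t-s)}w(s).
\end{equation}
In particular $\varrho(t)\ge\varrho(s)$ and $W_{s,t}\in V(t)$. Moreover,
\begin{equation}\label{incr}
AW_{s,t}\le g-\varrho(s),\qquad\text{with equality on }\{\varrho(s)=1\}.
\end{equation}

The bound $\int(\varrho(t)-\varrho(s))\le\int(g-\varrho(s))$ gives continuity of $\varrho$ in $L^1$. Testing \eqref{incr} with $W_{s,t}$ gives $\|W_{s,t}\|_{H^1}\le C\|g-\varrho(s)\|_2$. Since $w(0)=0$, we conclude that $w(t)=I_tp$ for some $0\le p\in L^2(0,T;H^1)$.

For a.e.\ $t$, both $W_{t-h,t}/h$ and $W_{t,t+h}/h$ converge to $p(t)$ in $H^1$ as $h\downarrow0$. The first limit shows that $p(t)\in V(t)$. The second, combined with \eqref{incr}, gives \eqref{ell} and $p\le A^{-1}(\gamma\varrho+R)$. Finally, $\varrho(t)+AI_tp=f(t)$ is the integrated form of \eqref{given}.

\step{Uniqueness} Given two solutions with the same data, put $Z(t)=I_t(p_1-p_2)$. Then $AZ=\varrho_2-\varrho_1$, so $Z\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$. By the monotonicity of $P_\infty$,
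$$
\frac12\frac d{dt}a(Z,Z)=\gamma a(Z,Z)-\int(\varrho_1-\varrho_2)(p_1-p_2)\le\gamma a(Z,Z).
$$
Hence $Z=0$.

\step{Stability} Ordered data give ordered functions $f(t)$, and hence ordered densities. By \eqref{semi} they also give ordered increments $W_{s,t}$, and hence ordered pressures.

Let $(\overline\varrho,\overline p)$ be the solution with data $\max_i\varrho_i^0$ and $\overline R=\max_iR_i$. Let $(\underline\varrho,\underline p)$ be the solution with the corresponding minima as data. Then $|\varrho_1-\varrho_2|\le\overline\varrho-\underline\varrho$ and $|p_1-p_2|\le\overline p-\underline p$, and
$$
(\overline\varrho-\underline\varrho)(t)+AI_t(\overline p-\underline p)=D(t).
$$
Integrating this identity gives \eqref{s1}. Testing it with $I_t(\overline p-\underline p)$ gives the first part of \eqref{s2}.

For the second part, we test $\varrho_1-\varrho_2+A(w_1-w_2)=f_1-f_2$ with $w_1-w_2$. We obtain $\|w_1-w_2\|_{H^1}\le C\|D(t)\|_2$, and the equation then bounds $\varrho_1-\varrho_2$ in $H^{-1}$.

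Finally, $p_i(t)$ is an admissible test function in \eqref{ell} for $\overline p$. Therefore
$$
a(\overline p-p_i,\overline p-p_i)=\int\big((\gamma+\overline R)(\overline p-2p_i)+(\gamma+R_i)p_i\big)\le\int(\gamma+\overline R)(\overline p-p_i).
$$
Since $L\|I_T(\overline p-\underline p)\|_1\le\|D(T)\|_1$, this gives \eqref{s3}. \qed

\section{System with nutrients}\label{sec:nut}

We now consider \eqref{system} in the setting of \cite[Section 4]{PQV}. The functions $\Phi$ and $\Psi$ are smooth, and
$$
\partial_p\Phi<0,\quad\partial_c\Phi\ge0,\quad\Phi(p_M,c_B)=0,\qquad\partial_p\Psi\le0,\quad\partial_c\Psi\ge0,\quad\Psi(p,0)=0 .
$$
The data satisfy \eqref{data} and $0\le c_m^0<c_B$. The functions $c_B-c_m^0$, $\nabla\varrho_m^0$, $\nabla c_m^0$, $\Delta(\varrho_m^0)^m$ and $\Delta c_m^0$ are bounded in $L^1$, and
$$
\e_m:=\|\varrho_m^0-\varrho^0\|_1+\|c_m^0-c^0\|_1\to0 .
$$

The following is proved there. One has $0\le p_m\le p_M$ and $0\le c_m\le c_B$. The functions $\varrho_m$ and $c_B-c_m$, and their first derivatives in $x$ and $t$, are bounded in $L^\infty(0,T;L^1)$. The first derivatives of $p_m$ are bounded in $L^1(Q_T)$, and \eqref{reg} holds. A subsequence converges in $L^1(Q_T)$ to a solution of
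$$
\partial_t\varrho_\infty=\Delta p_\infty+\varrho_\infty\Phi(p_\infty,c_\infty),\qquad\partial_tc_\infty=\Delta c_\infty-\varrho_\infty\Psi(p_\infty,c_\infty),
$$
with $p_\infty\in P_\infty(\varrho_\infty)$ and initial data $(\varrho^0,c^0)$.

\subsection{Main result}

We add the assumption that the cells do not starve before time $T$: for some $\gamma>0$,
\begin{equation}\label{fed}
\Phi(0,c_m)\ge\gamma\quad\text{in }Q_T,\ \text{ for all }m .
\end{equation}
This holds for every $T$ if $\Phi(0,0)>0$. It also holds for every $T$ if $\Phi(0,c)>0$ for $c>0$ and $c_m^0\ge c_*>0$, because then $c_m\ge c_*e^{-Ct}$. The growth rate $\Phi(p_m,c_m)$ itself may change sign.

\begin{theorem}\label{th:nut}
Under the above assumptions, including \eqref{fed},
\begin{gather*}
\|\varrho_m-\varrho_\infty\|_{L^1(Q_T)}+\sup_{0\le t\le T}\|c_m(t)-c_\infty(t)\|_1\le C\Big(\e_m+\frac1m\Big),\\
\|p_m-p_\infty\|_{L^1(Q_T)}+\|\nabla p_m-\nabla p_\infty\|^2_{L^2(Q_T)}\le C\Big(\e_m+\frac1m\Big),\\
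\sup_{0\le t\le T}\|\varrho_m(t)-\varrho_\infty(t)\|_1\le C\Big(\e_m+\frac{\log m}m\Big).
\end{gather*}
\end{theorem}

Without \eqref{fed} the first two estimates are false in general; see Section~\ref{starve}. We do not determine the rate in that regime, which includes tumors with a necrotic core.

\subsection{Estimates}

Let $\alpha=\min|\partial_p\Phi|$ and $L=2\max|\partial_p\Phi|$, both taken over $[0,p_M]\times[0,c_B]$. Let $G(p,c)=\Phi(p,c)-\Phi(0,c)+Lp$. With $n$ and $u$ as in \eqref{resc}, equation \eqref{eqn} holds with
$$
R_m=n\big(\Phi(0,c_m)-\gamma+G(p_m,c_m)-Lp_m/m\big).
$$
The first derivatives of $R_m$ are bounded in $L^1(Q_T)$. We define $\hat n$, $\hat p$ and $z$ as before, so that Lemmas~\ref{key}--\ref{dens} apply. Estimate \eqref{AB} is no longer available, and \eqref{H} needs a new proof.

\step{Time variation of $\sqrt{\hat p}$} We control the decrease of the Hele-Shaw pressure by finite differences; see \cite{CKM} for a pointwise bound of this kind under stronger assumptions on the source. We claim that, for $s<t$ outside a null set of times,
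\begin{equation}\label{sqrt}
\int\Big(\sqrt{\hat p(s)}-\sqrt{\hat p(t)}\Big)_+\le C\|R_m(s)-R_m(t)\|_1 .
\end{equation}
Since $V(s)\subset V(t)$, Lemma~\ref{kato} applies at time $s$ with $w=\hat p(t)$ and $f=R_m(s)-R_m(t)$. Write $P=\hat p(s)$, $\phi=(P-w)_+$ and $\chi(P)=\sqrt{P+\delta}-\sqrt\delta$. We have $\chi''\le0$ and $P\chi'(P)\le\chi(P)$. Using \eqref{ell}, we get
$$
\gamma\int\chi'(P)\phi\le a\big(P,\chi'(P)\phi\big)\le a\big(\phi,\chi(P)\big)\le C\|f\|_1 .
$$
Letting $\delta\to0$ gives \eqref{sqrt}, because $(\sqrt P-\sqrt w)_+\le\phi/\sqrt P$ where $P>0$.

We take $t=s+h$ in \eqref{sqrt} and integrate in $s$. The integral of the signed difference telescopes, and $\int\sqrt{\hat p(t)}\le C$ by Lemma~\ref{key}. Hence
\begin{equation}\label{TV}
\int_0^{T-h}\!\!\int\Big|\sqrt{\hat p(t+h)}-\sqrt{\hat p(t)}\Big|\le Ch .
\end{equation}

\step{Proof of \eqref{H}} The second bound follows from $u|\partial_tn|=n^2|\partial_tp_m|/m$. For the first, put $g=1-n$. By Lemma~\ref{key}, $g\sqrt{\hat p}\le Cn/m$. A discrete integration by parts gives
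\begin{align*}
\int_{1/m}^{T-h}\!\!\int\hat p(t)\big(n(t+h)-n(t)\big)
&\le\int_{1/m}^{1/m+h}\!\!\int\hat pg+\int_{1/m}^{T-h}\!\!\int\big(\hat p(t+h)-\hat p(t)\big)g(t+h)\\
&\le\frac{Ch}m+\frac Cm\int_0^{T-h}\!\!\int\Big(\sqrt{\hat p(t+h)}-\sqrt{\hat p(t)}\Big)_+ .
\end{align*}
By \eqref{TV} this is at most $Ch/m$. We divide by $h$ and let $h\to0$.

\step{Conclusion} The bounds on $\nabla\varrho_m$ and $\nabla R_m$, together with \eqref{s1}, give $\omega_m(r)\le Cr$. By Lemmas~\ref{press} and~\ref{dens},
\begin{equation}\label{cons}
\begin{gathered}
\|p_m-\hat p\|_{L^1(Q_T)}+\|\nabla p_m-\nabla\hat p\|^2_{L^2(Q_T)}+\|n-\hat n\|_{L^1(Q_T)}\le C/m,\\
\sup_t\|n(t)-\hat n(t)\|_1\le C(\log m)/m .
\end{gathered}
\end{equation}
The limit satisfies $(\varrho_\infty,p_\infty)=S(\varrho^0,R_\infty)$, where
$$
R_\infty=\varrho_\infty\big(\Phi(0,c_\infty)-\gamma\big)+G(p_\infty,c_\infty)\ge0 .
$$
By \eqref{small},
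$$
|R_m-R_\infty|\le(L-\alpha)|p_m-p_\infty|+C\big(|n-\varrho_\infty|+|c_m-c_\infty|+n/m\big).
$$
Put $d=\e_m+1/m$ and
$$
Y(t)=\|\hat n(t)-\varrho_\infty(t)\|_1+\|p_m-p_\infty\|_{L^1(Q_t)},\qquad Z(t)=\|c_m(t)-c_\infty(t)\|_1 .
$$
We apply \eqref{s1} and \eqref{cons}, and absorb the term with coefficient $L-\alpha$. For the nutrient we use the $L^1$ contraction property of the heat semigroup. The results are
$$
Y(t)\le Cd+C\int_0^t(Y+Z),\qquad Z(t)\le Cd+CY(t)+C\int_0^t(Y+Z).
$$
Gr\"onwall's lemma gives $Y+Z\le Cd$, and therefore $\|D(T)\|_1\le Cd$. Theorem~\ref{th:nut} now follows from \eqref{s3}, \eqref{cons} and \eqref{small}. \qed

\section*{Appendix: Examples and optimality of the rates}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{A lower bound for every nontrivial pressure}

We prove Theorem~\ref{th:opt}(i). The idea is the one used for stationary states in \cite{PS}: where the pressure is positive but small, the density stays at distance of order $1/m$ or more from $1$.

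Let $\zeta_m=(\frac12-p_m)_+\,p_\infty$. Where $\zeta_m>0$ we have $\varrho_\infty=1$ and $\varrho_m^{m-1}\le1/2$, so that $\varrho_\infty-\varrho_m\ge1/(2m)$. By Theorem~\ref{th:p},
$$
\liminf_{m\to\infty}\ 2m\iint_{Q_T}(\varrho_\infty-\varrho_m)\zeta_m\ge\iint_{Q_T}(\tfrac12-p_\infty)_+\,p_\infty .
$$
The right-hand side is positive. Indeed, a nonzero, nonnegative function in $H^1(\R^N)$ takes values in $(0,\frac12)$ on a set of positive measure. Both lower bounds follow, because $\zeta_m$ is bounded in $L^\infty(Q_T)$ and in $L^2(0,T;H^1)$.

\subsection{A jump of the limit pressure}

We now construct the datum of Theorem~\ref{th:opt}(ii). Let $\delta_j=4^{-j}/8$ and
$$
U=\bigcup_{j\ge1}\ \bigcup_{k=0}^{2^j}\big(k2^{-j}-\delta_j,\ k2^{-j}+\delta_j\big),\qquad d(s)={\rm dist}(s,\R\setminus U).
$$
Then $|U|\le1/3$. Choose a Lipschitz, compactly supported $\varphi:\R^N\to[0,1]$ that equals $1-d(x_1)$ on the cube $[0,1]^N$ and equals $1$ on a ball $B$ away from the cube. Put $\varrho^0=e^{-\gamma t_*}\varphi$, where $\gamma=\Phi(0)$. By uniqueness,
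$$
\varrho_\infty(t)=e^{\gamma(t-t_*)}\varphi,\qquad p_\infty(t)=0\qquad\text{for }t\le t_* .
$$

For $t>t_*$ we have $\varrho_\infty(t)=1$ on $B$. Testing \eqref{ell} with a fixed bump function supported in $B$ gives $\|p_\infty(t)\|_2\ge c_0$ for a.e.\ such $t$.

On the other hand, the $L^k$ norms of $\varrho_m$ grow at most like $e^{\gamma t}$. Taking $k=2m-2$, we find $\|p_m(t+1/m)\|_2\le e^\gamma\|p_m(t)\|_2$. The error $F=p_m-p_\infty$ therefore satisfies
$$
c_0\le\|F(t+1/m)\|_2+e^\gamma\|F(t)\|_2\qquad\text{for a.e. }t\in(t_*-1/m,t_*).
$$
So $\|F(t)\|_2$ is bounded below on a set of times of measure at least $1/m$. Recall that $F(t)$ is bounded in $L^1\cap L^\infty$. By H\"older's and Nash's inequalities, $\|F(t)\|_q$ and $\|\nabla F(t)\|_2$ are bounded below on the same set. This proves the two lower bounds for the pressure.

\subsection{The logarithm cannot be removed}

We keep the same datum. At time $t_*$, the limit density equals $1$ on a large part of the cube, but it has shallow gaps at every scale. These gaps force $p_m$ to be polynomially small.

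Let $v=\varrho_m^m(t_*)$. By \eqref{AB}, $-\Delta\varrho_m^m\le C\varrho_m$ for $t\ge t_*/2$. Hence $\|\nabla\varrho_m^m(t)\|_2\le C$ for a.e.\ such $t$. By lower semicontinuity, $\|\nabla v\|_2\le C$.

We may assume that $\mathcal E:=\|\varrho_m(t_*)-\varrho_\infty(t_*)\|_1\le(\log m)/m$. Consider the unit segments of the cube parallel to the $x_1$ axis. By Chebyshev's inequality, at least half of them, in measure, satisfy
$$
\int_0^1|\varrho_m(t_*)-\varrho_\infty(t_*)|\,dx_1\le4\mathcal E,\qquad\int_0^1|\partial_{x_1}v|^2dx_1\le C .
$$
Fix such a segment, on which $v$ is absolutely continuous. Choose $j$ with $m^{1/6}\le2^j<2m^{1/6}$. Then $\delta_j\ge m^{-1/3}/32$, and so $\delta_j^2/8>4\mathcal E$ for large $m$.

On each interval $[k2^{-j},k2^{-j}+\delta_j/2]$, $0\le k<2^j$, we have $\varrho_\infty(t_*)\le1-\delta_j/2$. Each of them must therefore contain a point where $\varrho_m(t_*)\le1-\delta_j/4$. Every point of the segment lies within distance $2^{-j}$ of one of these points. By the Cauchy--Schwarz inequality, for large $m$,
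$$
v\le e^{-m\delta_j/4}+C2^{-j/2}\le m^{-1/13}\qquad\text{on the whole segment}.
$$
Thus $\varrho_m(t_*)\le1-(\log m)/(26m)$ there. But $\varrho_\infty(t_*)=1$ whenever $x_1\notin U$. We conclude that $\mathcal E\ge(\log m)/(78m)$, which completes the proof of Theorem~\ref{th:opt}. \qed

\subsection{The effect of starvation}\label{starve}

Take $p_M=c_B=T=1$, $\Psi=c$ and $\Phi=\chi(c)-p$. Here $\chi$ is smooth and nondecreasing, vanishes on $[0,\frac12]$, and satisfies $\chi(1)=1$. Let
$$
(\varrho_m^0)^m=\tfrac14(1-|x|^2)_+^2,\qquad\varrho^0=\mathbf 1_{B_1},\qquad c_m^0=c^0=1-e^{-|x|^2/\ell^2}.
$$
All the assumptions of Section~\ref{sec:nut} except \eqref{fed} hold, and $\e_m\le C/m$.

By comparison with the mechanical model with growth rate $1-p$, and by \cite[Lemma 2.6]{PQV}, the supports of $\varrho_m(t)$, $t\le1$, lie in a ball independent of $m$ and $\ell$. If $\ell$ is large, then $c_m\le e^{t\Delta}c^0\le1/2$ on this ball. Hence
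$$
\partial_t\varrho_m=\Delta\varrho_m^m-\varrho_mp_m .
$$
Comparison with spatially constant solutions gives $p_m\le1/((m-1)t)$. So $p_\infty=0$ and $\varrho_\infty=\mathbf 1_{B_1}$, while $\varrho_m\le1-c_0(\log m)/m$ for $t\ge1/2$. It follows that
$$
\|\varrho_m-\varrho_\infty\|_{L^1(Q_1)}\ge c_0\frac{\log m}m .
$$
Finally, let $\zeta\ge0$ be a fixed bump function supported in $B_1$. Testing the equation with $\zeta$, we obtain for large $m$
$$
c_0\frac{\log m}m\le\int\big(\varrho_m^0-\varrho_m(1)\big)\zeta\le C\|p_m-p_\infty\|_{L^1(Q_1)} .
$$
Thus the rate $1/m$ fails for both the density and the pressure.

\end{document}
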